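\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GP}{\mathbb{P}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dn}{down}
\DeclareMathOperator{\up}{up}
\newcommand{\stp}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}
\title{Folds and holes in planar self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-step self-avoiding walk (SAW) on the square lattice has diameter at least of order $\sqrt n$, for lack of room. Its typical diameter is conjectured to be $n^{3/4}$, but no exponent larger than $1/2$ has been established.

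We obtain such an exponent, for the diameter and for the mean end-to-end distance, under one qualitative hypothesis. It states that, at every scale, the infinite half-plane SAW has a renewal point away from the vertical axis with probability bounded below. It involves no exponent, and no information on the length of walks. We do not prove this hypothesis.

Our main tool is unconditional. It is a reflection principle that maps U-turns of SAW \emph{injectively} to self-avoiding walks without the U-turn. It lets us unfold a walk at any scale for a bounded cost per fold, and then show that the walk leaves holes at a positive proportion of scales.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The size of self-avoiding walks}

Let $c_n$ be the number of $n$-step self-avoiding walks (SAW) starting from the origin of the square lattice, and let $\mu=\lim c_n^{1/n}$. Submultiplicativity gives $c_n\ge\mu^n$~\cite{MS}. Let $D_n$ be the end-to-end distance of a uniform $n$-step SAW. A central conjecture says that $\E(D_n)$ grows like $n^{3/4}$. A preliminary question is whether the exponent lies strictly between its two trivial values, $1/2$ and $1$.

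Exactly solvable families have been of little help here. The prudent walks counted by Bousquet-M\'elou~\cite{MBM} have positive speed, and so do general prudent walks~\cite{PST}. Unrestricted SAW do not, as proved by Duminil-Copin and Hammond~\cite{DCH}; see~\cite{APPP} for a quantitative version. In the other direction, Madras~\cite{Madras} showed that $\E(D_n^2)\ge n^{2/3}/6$. The diameter exponent $3/4$ has been announced for the honeycomb lattice~\cite{OAI}, which has an integrable structure. On the square lattice, we know of no proof that the diameter exceeds the volume bound $\sqrt n$ by an unbounded factor. Such a proof has to use the exact value of the fugacity, since supercritical SAW do fill space~\cite{DKY}.

In this paper we reduce this problem to a crossing estimate. The infinite half-plane SAW is the concatenation of independent irreducible bridges~\cite{Kesten,LSW}; definitions are recalled below. Let $B_R$ be this walk, stopped at its first renewal point of height at least $R$.

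\medskip\noindent
{\bf Hypothesis (H).} \emph{There exists $\theta\in(0,1)$ such that for every integer $R\ge1$, with probability at least $\theta$, the walk $B_R$ has diameter at most $R/\theta$ and ends at distance at least $\theta R$ from the vertical axis.}

\medskip
This is an estimate of Russo--Seymour--Welsh type. It would follow from the convergence of the half-plane walk and its renewal points to SLE(8/3) and its bridge points~\cite{LSW,ADC}, or to any other non-degenerate limit. It only concerns the macroscopic shape of a half-plane walk, on an event of positive probability.

\begin{Theorem}\label{thm:main}
Assume {\rm(H)}. There exists $\delta>0$ such that, for $n$ large enough, a uniform $n$-step SAW $\om$ on the square lattice satisfies
$$
\GP\big(\diam\om\le n^{1/2+\delta}\big)\le \exp(-n^{2/5})
\qquad\hbox{and}\qquad
\E(D_n)\ge n^{1/2+\delta}.
$$
\end{Theorem}

We stress that the theorem is conditional: we have not been able to prove (H). The results of Section~\ref{sec:reflection} do not use it.

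\subsection{Contents}

The classical way of comparing a SAW with a bridge is to unfold it at its highest and lowest points~\cite{HW}. Undoing this requires the position of each fold. If the folds are at distance $S$ from one another, this costs a factor $S$ per fold, which hides every effect of constant probability at scale $S$.

In Section~\ref{sec:reflection} we remove this cost. The walk is reflected not at its highest point, but at a well-chosen earlier one, and the resulting map is injective (Theorem~\ref{thm:reflection}). The idea of reflecting the part of a bridge that lies between two possible folds is due to Lu~\cite{Lu2}, who uses it to prove that $\log (c_n/\mu^n)\le \exp(C\sqrt{\log n})$. We apply it to a larger class of times, and combine it with an extremal argument that loses nothing.

In Section~\ref{sec:unfolding} we unfold all the zigzags of a walk above a given scale, an operation already used in~\cite{DCH}, now at a bounded cost per zigzag. In Section~\ref{sec:holes} we prove that a walk with many zigzags at scale $S$ leaves many holes of size comparable to $S$. The argument is in the spirit of Kesten's pattern theorem~\cite{Kesten}. In Section~\ref{sec:size} we add up the holes over all scales, as one does for porous sets, and obtain Theorem~\ref{thm:main}.

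\subsection{Bridges and reflections}

Distances are taken in the sup norm. For a lattice path $\om=(\om_0,\ldots,\om_n)$, we denote by $y_t$ or $y_t(\om)$ the \emph{height} (ordinate) of $\om_t$, and by $\om[a,b]$ the portion between times $a$ and $b$. A time $a$ is a \emph{record} if $y_t\le y_a$ for all $t\le a$. A time $b$ is a \emph{floor} if $y_t>y_b$ for all $t>b$. A \emph{renewal} is both a record and a floor; it is determined by its height. A \emph{bridge} is a SAW for which $0$ and $n$ are renewals. It is \emph{irreducible} if $n\ge 1$ and there is no other renewal.

We denote by $\om^a$ the path obtained by reflecting $\om[a,n]$ in the horizontal line through $\om_a$. These operations are commuting involutions, and we write $\om^{ab}=(\om^a)^b$.

The \emph{weight} of a set $\cE$ of walks is $w(\cE)=\sum_{\om\in\cE}\mu^{-|\om|}$. We use two known results.
\begin{itemize}
\item[--] Irreducible bridges have total weight $1$ (Kesten~\cite{Kesten}). This defines the law used above. The infinite half-plane walk begins with a given bridge $\sigma$, and has a renewal at the end of $\sigma$, with probability $\mu^{-|\sigma|}$.
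\item[--] For $n$ large enough (Lu~\cite[Thm.~1.1]{Lu1}),
\begin{equation}\label{Lu}
c_n\le\mu^n\exp(n^{1/3}).
\end{equation}
\end{itemize}
The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They depend on $\theta$ only, and are absolute in Section~\ref{sec:reflection}.

\section{A reflection principle}\label{sec:reflection}

\subsection{Folds}

We first need to say on which side of a path a point lies. Let $\gamma$ be a self-avoiding path and $z$ a vertex outside $\gamma$. Let $\dn_\gamma(z)$ be the parity of the number of edges of $\gamma$ that join the row of $z$ to the row below and lie West of $z$. Define $\up_\gamma(z)$ similarly with the row above. Counting the edges incident to the vertices of $\gamma$ that lie in the row of $z$, West of $z$, gives:
\begin{itemize}
\item[(P1)] if the row of $z$ contains no endpoint of $\gamma$, then $\up_\gamma(z)=\dn_\gamma(z)$.
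\end{itemize}
A horizontal step outside $\gamma$ does not change $\dn_\gamma$. If $z'\notin\gamma$ is just below $z$, then $\dn_\gamma(z)=\up_\gamma(z')$. Hence:
\begin{itemize}
\item[(P2)] $\dn_\gamma$ is constant along any path that avoids $\gamma$ and has no vertical step whose lower end is in the row of an endpoint of $\gamma$.
\end{itemize}

Let $\om$ be an $n$-step SAW with a renewal $f$. The path $U=\om^f$ has two self-avoiding \emph{arms}, $U^-=U[0,f]$ and $U^+=U[f,n]$. Since $f$ is the last time at which $U$ has maximal height, $U$ determines $(\om,f)$. The \emph{depth} of a vertex of $U$ is $y_f$ minus its height. We say that $(\om,f)$, or $U$, is an \emph{East fold of depth $d$} if
\begin{itemize}
\item[(F0)] both endpoints of $U$ have depth larger than $d$;
\item[(F1)] every vertex $z\ne U_f$ of $U^-$ of depth at most $d$ lies outside $U^+$ and satisfies $\dn_{U^+}(z)=0$;
\item[(F2)] every vertex $z\ne U_f$ of $U^+$ of depth at most $d$ satisfies $\up_{U^-}(z)=1$.
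\end{itemize}
The arms may intersect below depth $d$. \emph{West folds} are the images of East folds by the symmetry $x\mapsto-x$. A \emph{fold} is of either kind.

\begin{Lemma}\label{lem:fold}
Let $f$ be a renewal of a SAW $\om$, let $U=\om^f$ and $d\ge1$. Assume that there are times $t^-<t_1\le f\le t_2<t^+$ such that $U[t^-,t^+]$ is self-avoiding, $U$ has depth larger than $d$ outside $[t_1,t_2]$, and both vertices $U_{t^\pm}$ are strictly deeper than all of $U[t_1,t_2]$. Then $U$ is a fold of depth $d$.
\end{Lemma}

\begin{proof}
Property (F0) is clear. In (F1) and (F2) we may replace the arms by $\gamma^-=U[t^-,f]$ and $\gamma^+=U[f,t^+]$. The step leaving $U_f$ goes South, so the step entering it is horizontal. Say that it goes East.

By (P2), $\dn_{\gamma^+}$ is constant on $U[t_1,f-1]$. It vanishes at $U_{f-1}$, because only the first edge of $\gamma^+$ meets the top row. By (P1) and (P2), $\up_{\gamma^-}$ is constant on $U[f+1,t_2]$. Now consider the vertices of $\gamma^-$ in the top row, West of $U_f$. An even number of edges of $\gamma^-$ leave this set. One is $U_{f-1}U_f$, and the others are those counted by $\up_{\gamma^-}(U_{f+1})$. This parity is therefore $1$.
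\end{proof}

\subsection{An injection}

The natural map $(\om,f)\mapsto\om$ is not injective, since a walk can often be folded at many levels. It becomes so if we also reflect a portion of the walk just before $f$.

\begin{Theorem}[{\bf Reflection principle}]\label{thm:reflection}
Fix $n$, $d$ and two times $p\le q$. Let $\cU$ be the set of East folds $U=\om^f$ of length $n$ and depth $d$ such that $p\le f\le q$ and all vertices of $U[p,q]$ have depth at most $d$. One can choose for each $U\in\cU$ a record $a\in[p,f]$ of $\om$, in such a way that the paths $U^a=\om^{af}$ are self-avoiding and pairwise distinct.
\end{Theorem}

\begin{proof}
Let $\cV$ be a non-empty subset of $\cU$. Call \emph{square} a triple $(\sigma,a,b)$ where $\sigma$ is a SAW, $a$ is a record and $b$ a floor of $\sigma$, $p\le a\le b\le q$, and both $\sigma^a$ and $\sigma^b$ belong to $\cV$. Every fold $(\om,f)$ of $\cV$ gives a \emph{trivial} square $(\om,f,f)$.

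Take a square, and let $f$ and $f'$ be the fold times of $U=\sigma^a$ and $U'=\sigma^b$. Then $f$ is the last time at which $\sigma[a,n]$ has minimal height, and $f'$ is the last time at which $\sigma[0,b]$ has maximal height. Hence $f$ and $f'$ lie in $[a,b]$. In particular $\sigma=U^a$ is an allowed image of $U$. By Hall's marriage theorem, it suffices to prove that at least $|\cV|$ walks $\sigma$ occur in squares.

\stp{An involution on squares.}
We claim that $\sigma'=\sigma^{ab}$ is self-avoiding. The portion $\sigma'[0,b]$ equals $U[0,b]$, and $\sigma'[a,n]$ is a mirror image of $U'[a,n]$. Both are self-avoiding by (F1), since $U[a,b]$ and $U'[a,b]$ have depth at most $d$.

Suppose now that $z=\sigma'_t=\sigma'_{t'}$ with $t<a$ and $t'>b$. Then $z$ lies strictly higher than $\sigma'_b$, and no higher than $\sigma'_a$. It is outside $\beta=\sigma'[a,b]$. We compute $\dn_\beta(z)$ in two ways.

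First, $\beta=U[a,b]$, and $z$ is a vertex of $U^-$ of depth less than $d$. The path $U[b,n]$ does not reach the row of $z$, so $U[f,b]$ contributes $\dn_{U^+}(z)=0$. By (P2), $\dn_{U[a,f]}$ is constant along $U[0,a-1]$, and it vanishes at $U_0$ by (F0). Thus $\dn_\beta(z)=0$.

Second, reflect in the horizontal line through $\sigma_a$. The point $z$ becomes $\bar z=U'_{t'}$, which has depth at most $d$ in $U'$, and $\dn_\beta(z)=\up_{U'[a,b]}(\bar z)$. The path $U'[0,a]$ does not rise above the row of $\bar z$, so $U'[a,f']$ contributes $1$ by (F2). By (P1) and (P2), $\up_{U'[f',b]}$ is constant along $U'[b+1,n]$, and it vanishes at $U'_n$ by (F0). Thus $\dn_\beta(z)=1$, a contradiction.

The times $a$ and $b$ are still a record and a floor of $\sigma'$. Hence $(\sigma,a,b)\mapsto(\sigma^{ab},a,b)$ is an involution on squares. It exchanges $U$ and $U'$.

\stp{An extremal random square.}
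Say that a probability law on squares is \emph{balanced} if
$$
\GP(\sigma^a=U)+\GP(\sigma^b=U)=2/|\cV|\qquad\hbox{for all }U\in\cV.
$$
The uniform law on trivial squares is balanced. Among the balanced laws that maximize $\E(b-a)$, take the one of maximal entropy. It is unique by strict concavity, and hence invariant under the involution. Under this law, $U=\sigma^a$ is thus uniform on $\cV$.

Suppose that the support contains two squares $(\sigma,a,b)$ and $(\sigma,a',b')$ with $b<a'$. Remove a small mass $\eps$ from each. Give mass $\eps$ to the square $(\sigma,a,b')$, and mass $\eps/2$ to each of the trivial squares of $\sigma^b$ and $\sigma^{a'}$. The law is still balanced, and $\E(b-a)$ has increased by $\eps(a'-b)$. This is impossible.

Therefore, given $\sigma$, every possible value of $a$ is at most every possible value of $b$. We can then replace the conditional law of $(a,b)$ by the product of its marginals. This preserves balance and $\E(b-a)$, and does not decrease the entropy. So $a$ and $b$ are conditionally independent given $\sigma$.

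\stp{Counting.}
Denote the entropy by $\mathrm H$. Conditional independence reads
$$
\mathrm H(\sigma)=\mathrm H(\sigma,a)+\mathrm H(\sigma,b)-\mathrm H(\sigma,a,b).
$$
As $\sigma=U^a$, the first and last terms are $\mathrm H(U,a)$ and $\mathrm H(U,a,b)$. The middle one is $\mathrm H(\sigma^b,b)$, which equals $\mathrm H(U,b)$ by invariance. Hence
$$
\mathrm H(\sigma)=\mathrm H(U,a)+\mathrm H(U,b)-\mathrm H(U,a,b)\ge \mathrm H(U)=\log|\cV|,
$$
and $\sigma$ takes at least $|\cV|$ values.
\end{proof}

\subsection{A local version}

We now choose $p$ and $q$ so that they can be read off the image.

\begin{Lemma}\label{lem:local}
Let $\rho\ge1$ be an integer. With every fold $(\om,f)$ of depth $5\rho$ one can associate a SAW $\sigma=\om^{af}$ with the following properties, where $e=y_f(\sigma)$.
\begin{itemize}
\item[(i)] The time $a\le f$ is a record of $\om$, $y_f-y_a<\rho$, and $\om[a,f]$ stays strictly above height $y_f-3\rho$.
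\item[(ii)] For every $t$, the distances $|y_t(\om)-y_f(\om)|$ and $|y_t(\sigma)-e|$ differ by at most $2\rho$. If the former is at least $3\rho$, then $t$ is a renewal of $\sigma$ if and only if it is a renewal of $\om$.
\item[(iii)] Given $\rho$, $\sigma$ and an interval of length $\rho$ containing $e$, there are at most $C$ possibilities for $(\om,f)$.
\end{itemize}
\end{Lemma}

We call this map the \emph{move of size $\rho$}. By (F0) and (ii), it sends bridges to bridges.

\begin{proof}
Let $\ell$ be the largest multiple of $\rho$ not exceeding $y_f$. Let $p$ be the later of the first visit of $\om$ to height $\ell$ and its last visit to height $\ell-2\rho$. Let $h\in[y_f+4\rho,y_f+5\rho)$ be congruent to $y_n$ modulo $\rho$, and let $q$ be the first visit to height $h$. Apply Theorem~\ref{thm:reflection}, or its mirror image, with these values of $p$ and $q$. A record $a\ge p$ has height at least $\ell$, so (i) holds.

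We have $e=2y_a-y_f$, so that $|e-\ell|<\rho$ and $0\le y_f-e<2\rho$. The walk $\sigma$ has height at least $e$ after time $a$, and less than $e+3\rho$ before time $f$. This gives (ii).

It also shows that $p$ is obtained from $\sigma$ and $\ell$ by the same rule as from $\om$. Moreover, $q$ is the first visit of $\sigma$ to the height in $[e+4\rho,e+5\rho)$ that is congruent to $y_n(\sigma)$. The data of (iii) thus leave a bounded number of possibilities for $p$, $q$ and the kind of the fold. Each gives at most one preimage.
\end{proof}

As a first application, we compare the diameter with the end-to-end distance. For $x\ge1$, let $\langle x\rangle$ be the largest power of $2$ not exceeding $x$.

\begin{Lemma}\label{lem:endpoint}
For $n\ge2$ and $D\ge1$, a uniform $n$-step SAW satisfies
$$
\GP(\diam\om\ge D)\le C\log n\ \GP(D_n\ge D/8).
$$
\end{Lemma}

\begin{proof}
By symmetry, it suffices to count the SAW $U$ of vertical extent $E\ge D$ such that $|y_n|<R/4$, where $R=\langle E\rangle$. Again by symmetry, we may assume that the top of $U$ is at least $3R/8$ above both endpoints. Let $f$ be the last visit to the top. Then $\om=U^f$ is a SAW with a renewal at $f$.

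Among the renewals of $\om$ whose height is within $R/8$ of $y_f$, take the lowest one $t_1$ and the highest one $t_2$. Let $h$ be the smaller of their vertical distances to $\om_f$, and put $\rho=\langle1+h\rangle/16$. If $\rho<1$, set $\sigma=\om$. Otherwise Lemma~\ref{lem:fold}, with $t^-=0$ and $t^+=n$, shows that $U$ is a fold of depth $5\rho$. We then let $\sigma$ be its image by the move of size $\rho$.

The walk $\sigma$ ends at height at least $R/2$, and has vertical extent at most $5R$. It thus determines $R$ up to a bounded number of choices. There are at most $C\log n$ choices for $\rho$.

If $h\ge R/32$, then $e=y_f(\sigma)$ lies in one of $C$ intervals of length $\rho$. The same holds if $h<R/32$. Indeed $e$ is then within $2h$ of a renewal of $\sigma$ that borders an interval of heights of length $R/32$ containing no renewal, and $\sigma$ has at most $C$ such renewals. By Lemma~\ref{lem:local}(iii), or because $e$ determines $f$ when $\rho<1$, the walk $\sigma$ has at most $C\log n$ preimages.
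\end{proof}

\section{Unfolding a walk at a given scale}\label{sec:unfolding}

\subsection{Extrema and variation}

Let $s\ge1$ be an integer. Following Neveu and Pitman~\cite{NP}, say that $t$ is an \emph{$s$-peak} of a walk if there are times $t'<t<t''$ such that $y_{t'}=y_{t''}=y_t-s$, with $y\le y_t$ on $[t',t]$ and $y<y_t$ on $(t,t'']$. Define \emph{$s$-valleys} symmetrically. Peaks and valleys are the \emph{vertical $s$-extrema}. Their set decreases as $s$ grows.

To find the extremum that follows a valley, wait until the walk has dropped by $s$ from its running maximum, and take the last time at which this maximum was attained. Hence peaks and valleys alternate. The portion between two consecutive ones is an \emph{$s$-run}. Up to a reflection, it is a bridge of height at least $s$ that never drops by $s$.

Let $N(s)$ be the total number of vertical and horizontal $s$-extrema. Let $V_y(s)$ be the truncated variation of $y$, that is, the maximum of $\sum_i(|y_{t'_i}-y_{t_i}|-s)$ over all families of non-overlapping intervals $[t_i,t'_i]$. Put $V=V_x+V_y$. Finally, let $A(s)$ be the area of the set of points of $\mathbb R^2$ within distance $s$ of the walk.

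\begin{Lemma}\label{lem:variation}
For an $n$-step SAW, we have $\lfloor n/4\rfloor\le V(1)\le n\le A(1)$, and
$$
V(s)-V(2s)\le s\,(N(s)+2),\qquad A(s)\le Cs\,(V(s)+s).
$$
\end{Lemma}

\begin{proof}
Five distinct vertices do not fit in a unit square. This gives the lower bound on $V(1)$, and $V(1)\le n\le A(1)$ is clear.

Take an optimal family for $V_y(s)$ with as few intervals as possible. Their increments exceed $s$ in absolute value. They also alternate in sign: otherwise one could either merge two consecutive intervals without loss, or gain by inserting the interval between them. Each consecutive pair then yields a distinct vertical $s$-extremum. Testing $V_y(2s)$ on this family, and doing the same for $x$, gives the bound on $V(s)-V(2s)$.

For the last bound, cut the walk each time it reaches distance $2s$ from the previous cut. There are at most $V(s)/s+1$ portions.
\end{proof}

\subsection{The unfolding}

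From now on we assume (H).

\begin{Lemma}\label{lem:gap}
There exists $\eta\in(0,1)$, depending only on $\theta$, such that for $1\le h\le T$ the infinite half-plane walk has no renewal of height in $[h,T]$ with probability at most $C(h/T)^\eta$.
\end{Lemma}

\begin{proof}
Let $u(R)$ be the mean number of renewals of height less than $R$. By (H) and the renewal property, $u(2R/\theta)\ge(1+\theta)u(R)$. At most one irreducible factor of height at least $R$ starts below height $R$. So a factor has height at least $R$ with probability at most $1/u(R)$. For $T\ge2h$, the probability of the lemma is therefore at most $u(h)/u(T/2)$.
\end{proof}

A move may destroy the renewal at which it is performed. We choose its size so that another renewal survives nearby.

\begin{Proposition}\label{prop:unfold}
Let $S$ be a power of $2$ and $M\ge1$ an integer. With every $n$-step SAW $\om$ that satisfies $V(S)\le MS$ and has at least two vertical $4S$-extrema, one can associate times $a_0<\cdots<a_{k+1}$ and a bridge $\sigma$ with the following properties.
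\begin{itemize}
\item[(i)] The bridge $\sigma$ is obtained from $\om[a_0,a_{k+1}]$ by reflecting vertically every other \emph{segment} $\om[a_i,a_{i+1}]$. The segments, and the two \emph{ends} $\om[0,a_0]$ and $\om[a_{k+1},n]$, have diameter at least $S$.
\item[(ii)] We have $k<M$, and $k+2$ is at least the number of vertical $4S$-extrema. The bridge $\sigma$ has $k$ renewals whose heights are pairwise at least $3S/4$ apart.
\item[(iii)] Fix the two ends up to translation, and hence the length $n'$ of $\sigma$. For any set $\cE$ of bridges, the number of walks $\om$ such that $\sigma\in\cE$ is at most $C^M\mu^{n'}w(\cE)^{1/2}$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first choose the threshold at which the walk is unfolded.

\stp{The threshold.}
There are at most $M$ runs at threshold $2S$, since each contributes at least $S$ to $V(S)$. As $s$ ranges over $[2S,4S)$, any two $s$-runs are nested or non-overlapping. So at most $2M$ distinct runs occur. For a run of height $h$, the sum of $\log^+(S/(h-s+1))$ over $s\le h$ is at most $S$. By averaging, there is $s\in[2S,4S)$ for which the sum of this quantity over the $s$-runs is at most $M$.

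Fix such an $s$, and let $f_0<\cdots<f_{k+1}$ be the vertical $s$-extrema. For $1\le i\le k$, let $s+g_i$ be the smaller height of the two runs adjacent to $f_i$. Then
\begin{equation}\label{margins}
\sum_{i=1}^k\log^+\frac S{1+g_i}\le2M.
\end{equation}
Reflecting the descending runs of $\om[f_0,f_{k+1}]$ gives a bridge $\hat\om$ of height at most $2MS$, for which we keep the same time indices. Each $f_i$ is a renewal of $\hat\om$. Since runs never backtrack by $s$, Lemma~\ref{lem:fold} applies with $t^\pm=f_{i\pm1}$. Thus $(\hat\om,f_i)$ is a fold of any depth $d$ with $1\le d\le g_i$.

\stp{The moves.}
Let $h_i$ be the largest vertical distance not exceeding $S/2$ between $f_i$ and a renewal of $\hat\om$. Put
$$
H_i=\langle1+h_i\rangle,\qquad \rho_i=\tfrac1{16}\langle1+\min(g_i,h_i)\rangle.
$$
For $i=1,\ldots,k$ in turn, perform the move of size $\rho_i$ at $f_i$ if $\rho_i\ge1$, and call $a_i$ the record that it uses. If $\rho_i<1$, do nothing and put $a_i=f_i$. Put also $a_0=f_0$ and $a_{k+1}=f_{k+1}$.

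When a move is performed, $15\rho_i\le\min(g_i,h_i)\le S/2$. The heights of the $f_i$ are at least $2S$ apart. So the other moves merely translate the part of the bridge within vertical distance $S$ of $f_i$, and each move is legitimate. Let $\sigma$ be the final bridge and $e_i=y_{f_i}(\sigma)$. This height is not changed by the moves that follow the $i$th.

By Lemma~\ref{lem:local}, $e_{i+1}-e_i\ge2S-S/15$, and:
\begin{itemize}
\item[($*$)] $\sigma$ has a renewal within vertical distance $17h_i/15$ of $e_i$, and none at a vertical distance in $(2h_i,S/3]$.
\end{itemize}
Properties (i) and (ii) follow.

\stp{Recovering the walk.}
Let $\ell_i$ be $e_i$ rounded down to a multiple of $S/32$. The sequence $(\ell_i)$ is increasing, so there are at most $C^M$ choices for it and for $k$. Fix it, and fix $(H_i)$ and $\sigma$.

Then $e_i$ is confined to a known interval of length $CH_i$. This is clear if $H_i>S/256$. Otherwise, by ($*$), $e_i$ is within $4H_i$ of $z_i$, the lowest height of a renewal of $\sigma$ in $[\ell_i-S/32,\ell_i+S/16]$.

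Write $H_i=16\rho_i2^{m_i}$. The $m_i$ are non-negative integers, with sum at most $CM$ by~\eqref{margins}. So there are at most $C^M$ ways to specify all the $\rho_i$ and, for each $i$, an interval of length $\rho_i$ containing $e_i$. We then undo the moves in reverse order. By Lemma~\ref{lem:local}(iii), each has at most $C$ preimages; if there was no move, $e_i$ determines $f_i$. This recovers $\hat\om$ and the $f_i$, and so $\om[f_0,f_{k+1}]$ up to a reflection. Hence at most $C^M$ walks correspond to our data.

\stp{Summing over the sizes $H_i$.}
If $H_i\le S/256$, then by ($*$) the height $z_i$ exists and $\sigma$ has no renewal in $[z_i+8H_i,z_i+S/4]$. Apply the renewal property at the successive $z_i$, together with Lemma~\ref{lem:gap}. The bridges of length $n'$ that satisfy these conditions have weight at most $\prod_iC(H_i/S)^\eta$. Those that also belong to $\cE$ thus have weight at most
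$$
w(\cE)^{1/2}\prod_{i=1}^kC(H_i/S)^{\eta/2}.
$$
Summing over the powers of two $H_i\le S$ gives (iii).
\end{proof}

\section{Holes}\label{sec:holes}

Set $\eps=10^{-5}$. In the next statement, $\kappa$ does not depend on $K$.

\begin{Proposition}\label{prop:holes}
Let $K$ be a sufficiently large power of $2$. For $n$ large enough, a uniform $n$-step SAW has the following property with probability at least $1-\exp(-n^{2/5})$. For every power of two $S\ge K$ such that
$$
{\rm(a)}\ \ V(S)\ge n^{2/5}S,\qquad
{\rm(b)}\ \ N(4S)\ge\eps\,\frac{V(S)}S,\qquad
{\rm(c)}\ \ V(S/K)\le e^{\log^3K}\,V(S),
$$
one has
\begin{equation}\label{holes}
A(S)-A(S/K)\ge\kappa K^{-2}\,S\,V(S).
\end{equation}
\end{Proposition}

The idea is to cut the unfolded walk into independent pieces of size about $r=S/K$. A piece that has another part of the walk in front of it runs into that part with probability bounded below. Most pieces must therefore have free space in front of them.

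\subsection{Three routes}

Call \emph{block} a copy of $B_r$. Consider the polygonal lines
$$
\Gamma_+:\ (0,0),(1,1),(-2,4),(1,7),(0,8),\qquad
\Gamma_0:\ (0,0),(2,2),(-2,6),(0,8),
$$
and the image $\Gamma_-$ of $\Gamma_+$ by $x\mapsto-x$. A curve is \emph{$\xi$-close} to one of these \emph{routes} if the two can be parametrized so as to stay within distance $\xi$. It \emph{follows} the route if it is $\frac1{100}$-close to it.

Let $Q$ be the square of center $(0,4)$ and side $1$. Two curves that are $\frac1{20}$-close to $\Gamma_+$ and $\Gamma_-$ cross near $(0,2)$ and near $(0,6)$. They therefore enclose $Q$ in a region of diameter less than $5$. Consequently:
\begin{itemize}
\item[(R)] if a path of diameter larger than $5$ meets $Q$, then one of $\Gamma_+$, $\Gamma_-$ is \emph{blocked}, in the sense that every curve $\frac1{20}$-close to it meets the path.
\end{itemize}

\begin{Lemma}\label{lem:routes}
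Let $m=\lceil1000/\theta^2\rceil$. There exists $\pi>0$, depending only on $\theta$, with the following property. For every integer $r\ge1$ there are $\alpha,\beta\in[\theta r,r/\theta]$ such that, with $m\alpha$ and $m\beta$ as horizontal and vertical units, a concatenation of $8m$ independent blocks follows any given route with probability at least $\pi$.
\end{Lemma}

\begin{proof}
Cover $[\theta r,r/\theta]^2$ by a bounded number of squares of side $\theta r/(8m)$. By (H) and symmetry, for one of these squares, a block has diameter at most $r/\theta$ and ends in the square with probability at least $\kappa$. Let $(\alpha,\beta)$ be such an endpoint. The same holds for the mirror image of the square. Choose these two options in the order prescribed by the route. The concatenation then stays within lattice distance $3r/\theta$ of the route, which is less than $\frac1{100}$ unit.
\end{proof}

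Note that $6r$ is also less than $\frac1{100}$ unit.

\subsection{Proof of Proposition~\ref{prop:holes}}

Fix $S$, put $r=S/K$, and fix $M=\lceil V(S)/S\rceil\ge n^{2/5}$. Call a walk \emph{bad} if it satisfies (a), (b) and (c) but not~\eqref{holes}. By symmetry we may assume that at least half of its $4S$-extrema are vertical.

Apply Proposition~\ref{prop:unfold}, fix the two ends, and let $\cE$ be the set of bridges obtained from bad walks. We will prove that, for $K$ large,
\begin{equation}\label{target}
w(\cE)\le n^2\exp\big(CM-\kappa M\log K\big).
\end{equation}
This is enough. By~\eqref{Lu}, the pairs of ends have total weight at most $Cn^2\exp(2n^{1/3})$. By Proposition~\ref{prop:unfold}(iii), the bad walks then number at most $Cn^3\mu^n\exp(2n^{1/3}-2M)$ for $K$ large. It remains to sum over $S$ and $M$, and to use $c_n\ge\mu^n$.

A bridge factors uniquely into $Z$ blocks and a remainder of height less than $r$. The possible remainders have total weight $u(r)\le n$. So we may fix $Z<n$ and the remainder, and bound the probability that $Z$ independent blocks give an element of $\cE$.

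\stp{There are many blocks.}
Let $X_j$ be the minimum of $1$ and the height of the $j$th block divided by $S$. By Lemma~\ref{lem:gap}, $\E(X_j)\le CK^{-\eta}$. Every renewal lies less than $r$ above the beginning of a block or of the remainder. So Proposition~\ref{prop:unfold}(ii) and (b) give $\sum_jX_j\ge(k-1)/2\ge\eps M/5$ on $\cE$.

If $Z\le K^{\eta/2}M$, use the exponential Markov inequality with $e^\lambda=K^{\eta/2}$. It bounds the probability of this event by
$$
\exp\big(-\lambda\eps M/5+ZCK^{-\eta}e^\lambda\big)\le\exp(CM-\kappa M\log K).
$$
Assume from now on that $Z>K^{\eta/2}M$. Gather the blocks into $G=\lfloor Z/8m\rfloor\ge\kappa K^{\eta/2}M$ consecutive \emph{groups} of $8m$ blocks. Outside an event of probability $e^{-\kappa G}$, at least $3\pi G/4$ groups follow $\Gamma_0$.

\stp{Sketches.}
We need to know roughly where each group lies in the original walk. Shift time so that $a_0=0$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $\sigma$ is at distance $2r$ from $\sigma_{\tau_j}$, or $\infty$ if there is none. Define $j_i$ by $\tau_{j_i}\le a_i<\tau_{j_i+1}$.

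For $0\le i\le k$, the $i$th \emph{core} is $\sigma[\tau_{j_i+1},\tau_{j_{i+1}}]$. It is the $i$th segment, minus two extremities of diameter at most $4r$. For $K$ large, the cores and the ends have diameter larger than $5$ units.

The \emph{sketch} of $\om$ consists of:
\begin{itemize}
\item[--] the integer $k$, and the parity of the reflected segments;
\item[--] the indices $j_i$;
\item[--] the position in $\om$ of the first point of each core, rounded to $r\zs^2$.
\end{itemize}
By (c), $j_{k+1}\le V(r)/r+k\le2Ke^{\log^3K}M$. The distances between successive rounded positions add up to at most $V(S)+CkS\le CKMr$. As $k<M$, there are at most $\exp(CM\log^3K)$ sketches.

\stp{Few groups are threatened.}
Fix a sketch, and reveal the groups in order. Draw the first end of $\om$, and draw the cores as they are revealed, with the positions and orientations given by the sketch.

Suppose that a group starts in the $i$th core, before the last point of that core. Attach $Q$ and the routes to its starting point, with the orientation of the core. Say that the group is \emph{threatened} if $Q$ meets the first end or a core of smaller index. In this case (R) provides a blocked route. The threat and the blocked route depend only on the sketch and on the preceding groups.

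Let $T$ be the number of threatened groups, and $F$ the number of those that follow their blocked route. Since $1-\pi+\pi/e\le e^{-\pi/2}$, Lemma~\ref{lem:routes} gives $\E(e^{\pi T/2-F})\le1$. Hence
$$
\GP(T\ge\pi G/4,\ F\le M)\le\exp(M-\pi^2G/8).
$$

Now let the sketch be that of a walk $\om$ with image $\sigma$. The relative positions in the drawing are then correct up to $2r$. If a group contained in a core followed its blocked route, $\om$ would intersect itself. At most one group starts in a given core without being contained in it, so $F\le k+1\le M$.

Take the union over sketches. Outside an event of probability $\exp(CM\log^3K-\kappa G)$, every bad walk with image $\sigma$ has fewer than $\pi G/4$ threatened groups.

The same argument applies backwards. We define the cores and the sketch from the last point of $\sigma$, reveal the groups in reverse order, and attach $Q$ and the routes by their point $(0,8)$ to the last point of each group. This bounds the number of groups threatened by a later core or by the second end.

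Since $G\ge\kappa K^{\eta/2}M$, all the exceptional events met so far fit in the bound~\eqref{target}. It remains to show that no bad walk exists outside them.

\stp{Locating the holes.}
At most $4(k+2)$ groups that follow $\Gamma_0$ fail to lie in both a forward and a backward core. Indeed each of the $2(k+2)$ omitted time intervals is too small in diameter to contain such a group, and so overlaps at most two of them. For $K$ large, there remain at least $\pi G/4-4(k+2)\ge M$ groups that follow $\Gamma_0$, lie in cores, and are threatened in neither direction.

Consider such a group in its true position in $\om$, and let $o$ be the center of its square $Q$. The ends and the other segments stay more than $0.45$ unit away from $o$. So does the rest of its own segment, because a group begins and ends at renewals of $\sigma$. The group itself passes within $0.01$ of $o$. In particular, the points $o$ of two such groups are at least $0.4$ apart.

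Near $o$, the route $\Gamma_0$ is the line of slope $-1$ through $o$, in the orientation of the group. So the square of center $o+(\frac14,\frac14)$ and side $\frac1{10}$ lies at distance between $0.15$ and $1$ unit from $\om$. In lattice units, this distance is larger than $r$, and smaller than $S$ for $K$ large. These $M$ squares have area at least $r^2$ and bounded overlap. Hence $A(S)-A(r)\ge\kappa Mr^2$, which is~\eqref{holes}.
\qed

\section{The size of a random walk}\label{sec:size}

We now prove Theorem~\ref{thm:main}. The variation $V(S)$ decreases from order $n$ to $0$ as $S$ grows. It can only do so through scales with many zigzags, and at such scales the holes prevent it from dropping abruptly. So there must be many of them.

Fix a large $K=2^L$, and then let $n$ be large. Take a walk that has the property of Proposition~\ref{prop:holes}. We may assume that its diameter is at most $n^{0.55}$. Write $V_j=V(2^j)$, and let $J$ be the first index with $V_J<n^{0.99}$. For $j<J$ we have $2^j<\diam\om$, so (a) holds at $S=2^j$.

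Say that $g<J$ is an \emph{anchor} if $g\le L$, or if~\eqref{holes} holds at $S=2^g$. Say that $j$ is \emph{calm} if $V_{j+1}\ge V_j/8$ and $V_{j+2}\ge V_{j+1}/8$.

\stp{After an anchor.}
An anchor satisfies $A(2^g)\ge\kappa K^{-2}2^gV_g$; for $g\le L$ this follows from $A(1)\ge n$. Since $A$ is increasing and $V_g\ge n^{2/5}2^g$, Lemma~\ref{lem:variation} gives
\begin{equation}\label{anchor}
V_{g+i}\ge K^{-3}\,2^{-i}\,V_g\qquad\hbox{for }0\le i\le8L+1.
\end{equation}
In particular $V_{g+8L+1}>2^{-12L}V_g$. At an index $j$ that is not calm, $V_{j+2}<V_j/8$. So one of the $4L$ indices $g+1,g+3,\ldots,g+8L-1$ is calm.

Call $j$ \emph{exceptional} if $g\le j\le g+8L$ for some anchor $g$. By~\eqref{anchor}, the product of the ratios $V_{j+1}/V_j$ over such a range is at least $K^{-12}$.

\stp{Between anchors.}
We prove by induction that every non-exceptional $j<J$ satisfies
\begin{equation}\label{slow}
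V_{j+1}\ge(1-320\eps)V_j.
\end{equation}
Let $g$ be the last anchor before $j$. We have just seen that some $i$ with $g<i\le j-2$ is calm. By the induction hypothesis, all ratios of index less than $j$ are at least $K^{-12}$. As $K^{12L}\le e^{\log^3K}$, Condition (c) holds at $S=2^i$. Since $i$ is not an anchor, (b) must fail. Lemma~\ref{lem:variation} then gives
$$
V_{i+2}-V_{i+3}\le4S\,(N(4S)+2)\le5\eps V_i\le320\eps V_{i+2}.
$$
So $i+1$ is calm as well. Repeating the argument up to $i=j-2$ gives~\eqref{slow}.

\stp{Adding up the holes.}
Let $P$ be the number of anchors. We have proved that
$$
\tfrac15\,n^{0.01}\le\frac{V_0}{V_J}\le K^{12P}(1-320\eps)^{-\log_2n}\le K^{12P}\,n^{0.005}.
$$
Hence $P\ge\kappa\log n/L$. At least $(P-L-1)/L$ anchors larger than $L$ lie in a single class modulo $L$. At each of them,~\eqref{holes} and Lemma~\ref{lem:variation} give $A(2^{g-L})\le(1-\kappa K^{-2})A(2^g)$. Therefore
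$$
9\,(\diam\om)^2\ge A(2^{J-1})\ge(1-\kappa K^{-2})^{-(P-L-1)/L}\,A(1)\ge n^{1+\delta'}
$$
for some $\delta'>0$ depending only on $\theta$. This proves the first statement of Theorem~\ref{thm:main} for every $\delta<\delta'/2$ with $\delta\le 0.05$. The second follows from Lemma~\ref{lem:endpoint}, after decreasing $\delta$.
\qed

\section{Some questions and perspectives}

The main question is of course to prove (H). We used it twice: in Lemma~\ref{lem:gap}, to get many renewals, and in Lemma~\ref{lem:routes}, to steer the walk. We expect that a proof must use the rotational symmetry of the lattice. For walks with North, South and East steps only, the height behaves like a one-dimensional random walk, which has very few renewals, although all vertical reflections are available.

The exponent $\delta$ that we obtain is extremely small. Could the fact that Theorem~\ref{thm:reflection} loses no constant at all lead to explicit exponents? Our proof of that theorem goes through Hall's theorem, and an explicit injection would be welcome.

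Planarity enters Theorem~\ref{thm:reflection} only through the involution on squares. The rest of its proof applies to any family of walks for which this involution exists. We do not know of a substitute in dimension $3$.

\end{document}
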